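# A short proof of the King–Qiu theorem on exchange graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be the $N$-Calabi–Yau Ginzburg algebra of an acyclic quiver, $N\ge3$. King and Qiu proved that the exchange graph of reachable hearts of $\Gamma$, modulo the Seidel–Thomas braid group, is the $(N-1)$-cluster exchange graph, and that the principal component of an interval of hearts is a fundamental domain. We give a short proof of the full theorem. The main step is to reduce a silting object along the quotient map $\Gamma\to kQ$. Their theorems on induced hearts and on coloured quivers follow in a few more lines.

## 1. Introduction

### 1.1 The theorem

Let $k$ be an algebraically closed field, $Q$ an acyclic quiver with $n$ vertices, and $N\ge3$. The Ginzburg dg algebra $\Gamma=\Gamma_NQ$ is obtained from $kQ$ by adjoining a reversed arrow $a^*$ of degree $2-N$ for each arrow $a$, and a loop $t_i$ of degree $1-N$ at each vertex. Its differential is given by $da=da^*=0$ and $d\sum t_i=\sum[a,a^*]$. Each graded piece is finite-dimensional, so completion changes nothing.

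Put $\mathcal T=\operatorname{per}\Gamma$ and $\mathcal D=\mathcal D_{fd}(\Gamma)$. We write $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}(X,Y[i])$. The symbols $\mathcal T^{\le i}$, $\mathcal D^{\ge i}$, etc. refer to the standard t-structure, whose heart is $\mathcal H_\Gamma=\operatorname{mod}kQ$. An object $S\in\mathcal D$ is *spherical* if $\operatorname{Hom}^\bullet(S,S)=k\oplus k[-N]$. The group $\mathrm{Br}\subset\operatorname{Aut}\mathcal D$ is generated by the spherical twists along the simples of $\mathcal H_\Gamma$.

**Hearts.** Let $\mathcal H$ be the heart of a bounded t-structure $(\mathcal D^{\le0}_{\mathcal H},\mathcal D^{\ge0}_{\mathcal H})$. Let $S\in\mathcal H$ be simple and *rigid*, meaning $\operatorname{Hom}^1(S,S)=0$. The forward and backward tilts $\mathcal H^\sharp_S$ and $\mathcal H^\flat_S$ [HRS] are the hearts determined by
$$
\mathcal D^{\le0}_{\mathcal H^\sharp_S}=\{Z\in\mathcal D^{\le0}_{\mathcal H}:\operatorname{Hom}(Z,S)=0\},\qquad
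\mathcal D^{\ge0}_{\mathcal H^\flat_S}=\{Z\in\mathcal D^{\ge0}_{\mathcal H}:\operatorname{Hom}(S,Z)=0\}.
$$
They contain $S[1]$ and $S[-1]$, respectively, as simples, and the two operations are mutually inverse. The *exchange graph* has the hearts as vertices and the forward tilts as edges. The *line* through $\mathcal H$ in direction $S$ is the sequence $(\mathcal H_j)_{j\in\mathbb Z}$ with $\mathcal H_0=\mathcal H$ and $\mathcal H_{j+1}=(\mathcal H_j)^\sharp_{S[j]}$.

The *interval* consists of the hearts between $\mathcal H_\Gamma$ and $\mathcal H_\Gamma[N-2]$, that is, those with
$$\mathcal D^{\le2-N}\subset\mathcal D^{\le0}_{\mathcal H}\quad\text{and}\quad\mathcal D^{\ge0}\subset\mathcal D^{\ge0}_{\mathcal H}.\tag{1}$$
Let $E$ be the connected component of $\mathcal H_\Gamma$ in the exchange graph. Let $I$ be its connected component in the full subgraph on the interval. In [KQ] these are $\mathrm{EG}^\circ(\Gamma_NQ)$ and $\mathrm{EG}^\circ_N(\Gamma_NQ,\mathcal H_\Gamma)$.

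The *cyclic completion* $\bar I$ is obtained by adding an edge $\mathcal H_s\to\mathcal H_r$ for each line meeting $I$ in a segment $\mathcal H_r,\dots,\mathcal H_s$. The map $\bar p:\bar I\to E/\mathrm{Br}$ sends vertices and old edges to their orbits, and sends this new edge to the orbit of $\mathcal H_s\to\mathcal H_{s+1}$.

**Clusters.** Let $\mathcal C=D^b(kQ)/\tau^{-1}[N-2]$. A *cluster tilting object* is a basic object $Y\in\mathcal C$ that is maximal subject to $\operatorname{Hom}^i(Y,Y)=0$ for $1\le i\le N-2$. Write $Y=U\oplus X$ with $X$ indecomposable. *Forward mutation* replaces $X$ by the cone of its minimal left $\operatorname{add}U$-approximation. Its inverse, *backward mutation*, is defined dually. The oriented graph of forward mutations is $\mathrm{CEG}_{N-1}(Q)$.

There is a quotient functor $\pi:\mathcal T\to\mathcal T/\mathcal D\simeq\mathcal C$, and a basic silting object $P\in\mathcal T$ is determined by an associated heart $\mathcal H_P$ (see §2). One puts $\alpha(\mathcal H_P)=\pi P$.

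**Theorem** (King–Qiu [KQ, Theorem 8.6]).

1. *Every line meeting $I$ meets it in exactly $N-1$ consecutive hearts. The map $\bar p:\bar I\to E/\mathrm{Br}$ is a well-defined isomorphism of oriented graphs.*
2. *Every heart in $E$ has the form $\mathcal H_P$. The map $\alpha:E\to\mathrm{CEG}_{N-1}(Q)$ is a $\mathrm{Br}$-invariant morphism of oriented graphs, and it induces an isomorphism $E/\mathrm{Br}\cong\mathrm{CEG}_{N-1}(Q)$.*

### 1.2 Previous work

The only earlier proof I know for all $Q$ and $N$ is that of [KQ]. It has five stages.

- Reachable hearts in $D^b(kQ)$ are shown to be finite and rigid, using the absence of loops in quivers of cluster tilting objects (Theorem 5.9 there).
- An interval of these hearts is identified with the cluster exchange graph, using the count of complements in [ZZ] (Theorem 5.14).
- These hearts are shown to be strongly monochromatic, using the coloured quiver mutation theorem of [BT] (Proposition 6.4).
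- The results are transported to $\mathcal D$, one tilt at a time, along a Lagrangian immersion (§§7.3 and 8.1).
- The resulting maps are compared with $\alpha$, using the compatibility of tilting and silting mutation due to Koenig–Yang [KY] and Keller–Nicolás.

For $N=3$, part 2 is due to Keller and Nicolás, more generally for quivers with potential; see [KQ, Remark 8.7]. Guo [G2] and Iyama–Yang [IY] studied the map from silting objects to cluster tilting objects, and Guo proved a periodicity property of iterated mutation. Hanihara and Iyama [HI] show that, for Calabi–Yau completions of hereditary algebras, this map is bijective on silting objects in the Amiot–Guo fundamental domain. That bijection does not by itself identify the fibres of $\alpha$ with braid group orbits. For $N=2$, Mizuno and Yang [MY] relate twists to silting mutation.

### 1.3 What is new

The statements are King and Qiu's. The contribution is a proof that uses none of the five stages above, and no result of [KQ]. It rests on three observations.

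- The hearts on a line are given by one explicit formula (Lemma 1). The formula shows that tilting is mutation, that $N-1$ tilts make a twist, and where the line leaves the interval.
- If $\mathcal H_P$ lies in the interval, a degree count shows that $P\otimes^{\mathbf L}_\Gamma kQ$ is silting. So the simples of $\mathcal H_P$ are shifted $kQ$-modules (Lemma 4). No induction over tilts is needed for this.
- The simples lying in one degree generate the module category of a finite-dimensional hereditary algebra. This excludes loops and 2-cycles among them (Lemma 5).

The plan of covering each line by translates of a segment of $N-1$ hearts is taken from [KQ]. Lemma 7 is due to Amiot and Guo, and we include its short proof.

## 2. Background

We use the following standard facts.

**(F1) Duality** ([K2, Theorem 6.3], [K1, Lemma 4.1]). We have $\mathcal D\subset\mathcal T$, and $\operatorname{Hom}(Z,X)^*\cong\operatorname{Hom}(X,Z[N])$ naturally for $Z\in\mathcal D$ and $X\in\mathcal T$.

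**(F2) Twists** ([ST, §2]; for dg algebras see [MY, §2.3]). A spherical $S\in\mathcal D$ defines an autoequivalence $\phi_S$ of $\mathcal T$, preserving $\mathcal D$, with triangles
$$\operatorname{Hom}^\bullet(S,X)\otimes S\to X\to\phi_SX\to.$$
One has $\phi_SS\cong S[1-N]$ and $\phi_{S[1]}\cong\phi_S$. If $R$ is also spherical, then $\phi_{\phi_SR}\cong\phi_S\phi_R\phi_S^{-1}$.

In (F3), (F4) and Lemma 1 we also allow $\mathcal T=\mathcal D=D^b(kQ)$. In both cases $\mathcal T$ is Hom-finite and Krull–Schmidt. An object $P\in\mathcal T$ is *silting* if $\operatorname{Hom}^{>0}(P,P)=0$ and $P$ generates $\mathcal T$ as a thick subcategory.

**(F3) Silting t-structures** ([AMY, §4]). A silting object $P$ defines a t-structure on $\mathcal T$ by
$$\mathcal T_P^{\le0}=\{Z:\operatorname{Hom}^{>0}(P,Z)=0\},\qquad\mathcal T_P^{\ge0}=\{Z:\operatorname{Hom}^{<0}(P,Z)=0\}\subset\mathcal D.$$
(This is the standard t-structure of the dg endomorphism algebra of $P$.) It restricts to a bounded t-structure $(\mathcal D_P^{\le0},\mathcal D_P^{\ge0})$ on $\mathcal D$. Its heart $\mathcal H_P$ determines $\operatorname{add}P$, and $\operatorname{Hom}(P,-):\mathcal H_P\to\operatorname{mod}\operatorname{End}(P)$ is an equivalence. Its cohomology functors satisfy $\operatorname{Hom}(P',H^i_PZ)=\operatorname{Hom}^i(P',Z)$ for $P'\in\operatorname{add}P$.

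Since $K_0(\mathcal H_P)=K_0(\mathcal D)=\mathbb Z^n$, the heart $\mathcal H_P$ has $n$ simples. If $P=U\oplus X$ is basic and $X$ is indecomposable, the *simple at $X$* is the unique object $S$ with
$$\operatorname{Hom}^\bullet(U,S)=0,\qquad\operatorname{Hom}^\bullet(X,S)=k\ \text{ in degree }0.\tag{2}$$

**(F4) Silting mutation** ([AI, Theorem 2.31]). Forward and backward mutation, defined by minimal approximations as above, send basic silting objects to basic silting objects.

**(F5) The cluster category** ([Am], [G1]). There is a triangle equivalence $\mathcal T/\mathcal D\simeq\mathcal C$, and $\pi\Gamma$ is cluster tilting.

**(F6) Connectedness** ([BT, Proposition 7.1]). The graph $\mathrm{CEG}_{N-1}(Q)$ is connected.

Fact (F5) is needed to state the theorem. Fact (F6) is also an input of [KQ], and we use it only to see that $\alpha$ is onto.

## 3. Lines

Let $P=U\oplus X$ be a basic silting object with $X$ indecomposable, and let $S$ be the simple at $X$. For $j\in\mathbb Z$ define $P_j=U\oplus X_j$ by mutating $|j|$ times with $U$ fixed, forward if $j>0$ and backward if $j<0$. Put $\mathcal H_j=\mathcal H_{P_j}$.

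**Lemma 1.** (a) *The heart $\mathcal H_P$ is determined by $U$ and $S$:*
$$
\begin{aligned}
\mathcal D_P^{\le0}&=\{Z\in\mathcal D:\operatorname{Hom}^{>0}(U,Z)=0,\ \operatorname{Hom}^{<0}(Z,S)=0\},\\
\mathcal D_P^{\ge0}&=\{Z\in\mathcal D:\operatorname{Hom}^{<0}(U,Z)=0,\ \operatorname{Hom}^{<0}(S,Z)=0\}.
\end{aligned}
$$
(b) *The simple of $\mathcal H_j$ at $X_j$ is $S[j]$. If $S$ is rigid, then $(\mathcal H_j)$ is the line through $\mathcal H_P$ in direction $S$.*

*Proof.* (a) The inclusions $\subset$ are clear. Let $Z\neq0$ belong to the first right-hand side, and let $H=H^i_PZ$ be its highest nonzero cohomology. Suppose $i>0$. Then $\operatorname{Hom}(U,H)=\operatorname{Hom}^i(U,Z)=0$, so all composition factors of $H$ are isomorphic to $S$. Hence $\operatorname{Hom}^{-i}(Z,S)=\operatorname{Hom}(H,S)\ne0$, a contradiction.

For the second formula take the lowest nonzero cohomology $H=H_P^iZ$. If $i<0$, the same reasoning gives $\operatorname{Hom}^i(S,Z)=\operatorname{Hom}(S,H)\ne0$, again a contradiction.

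(b) There are triangles $X_j\to U_j\to X_{j+1}\to X_j[1]$ with $U_j\in\operatorname{add}U$. They give $\operatorname{Hom}^\bullet(X_{j+1},S[j+1])\cong\operatorname{Hom}^\bullet(X_j,S[j])$, so the first claim follows from (2). Now (a) gives
$$\mathcal D^{\le0}_{P_{j+1}}=\{Z\in\mathcal D^{\le0}_{P_j}:\operatorname{Hom}(Z,S[j])=0\},$$
which is the definition of the forward tilt. ∎

From now on $\mathcal T=\operatorname{per}\Gamma$.

**Lemma 2.** *Suppose that $S$ is spherical.*

(a) *For all $j$ we have $\phi_S^{-1}\mathcal H_j=\mathcal H_{j+N-1}$ and $\phi_S^{-1}X_j\cong X_{j+N-1}$.*

(b) *Let $R$ be the simple of $\mathcal H_0$ at an indecomposable summand $V$ of $U$. The simple of $\mathcal H_1$ at $V$ is $R$ if $\operatorname{Hom}^1(R,S)=0$. It is $\phi_S^{-1}R$ if $\operatorname{Hom}^\bullet(R,S)$ is concentrated in degree $1$.*

*Proof.* (a) By (2) and (F1), $\operatorname{Hom}^\bullet(S,U)=0$, so $\phi_S$ fixes every summand of $U$. Thus $\phi_S^{-1}P_j=U\oplus\phi_S^{-1}X_j$ is silting, and its simple at the last summand is $\phi_S^{-1}S[j]=S[j+N-1]$. By Lemma 1 it has the same heart as $P_{j+N-1}$. By (F3) the two silting objects are isomorphic.

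(b) We claim that $R$ is the simple of $\mathcal H_j$ at $V$ whenever
$$\operatorname{Hom}^{\le0}(R,S[j])=0=\operatorname{Hom}^{\le0}(S[j],R).\tag{3}$$
Indeed, $R\in\mathcal H_j$ by Lemma 1. Since $\operatorname{Hom}(U,R)=\operatorname{Hom}(V,R)=k$, exactly one composition factor of $R$ in $\mathcal H_j$ differs from $S[j]$, namely the simple at $V$. By (3), $S[j]$ is neither a subobject nor a quotient of $R$. So $R$ has length one, which proves the claim.

If $\operatorname{Hom}^1(R,S)=0$, then (3) holds for $j=1$. If $\operatorname{Hom}^\bullet(R,S)$ is concentrated in degree $1$, then $\operatorname{Hom}^\bullet(S,R)$ is concentrated in degree $N-1$, so (3) holds for $j=2-N$. In that case apply $\phi_S^{-1}$, which fixes $V$ and carries $\mathcal H_{2-N}$ to $\mathcal H_1$. ∎

## 4. Hearts in the interval

The kernel $J$ of $\Gamma\to kQ$ is concentrated in degrees $\le2-N$. Let
$$\lambda=-\otimes^{\mathbf L}_\Gamma kQ:\ \mathcal T\to D^b(kQ),$$
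and let $\rho$ be its right adjoint, restriction of scalars. We omit $\rho$ when applying it to shifted modules. The unit of the adjunction lies in a triangle
$$X\otimes^{\mathbf L}_\Gamma J\to X\to\rho\lambda X\to,\qquad\text{where }X\otimes^{\mathbf L}_\Gamma J\in\mathcal T^{\le2-N}\text{ if }X\in\mathcal T^{\le0}.\tag{4}$$
The first term is perfect because the other two are.

**Lemma 3.** *For $L,M\in\operatorname{mod}kQ$, the space $\operatorname{Hom}^i_{\mathcal D}(L,M)$ is*
$$\operatorname{Hom}_Q(L,M),\quad\operatorname{Ext}^1_Q(L,M),\quad\operatorname{Ext}^1_Q(M,L)^*,\quad\operatorname{Hom}_Q(M,L)^*$$
*for $i=0,1,N-1,N$ respectively, and is zero otherwise.*

*Proof.* By (4), the cone of $L\to\rho\lambda L$ lies in $\mathcal T^{\le1-N}$, so $\tau^{\ge2-N}\lambda L\cong L$. For $i\le N-2$ this gives
$$\operatorname{Hom}^i_{\mathcal D}(L,M)=\operatorname{Hom}_{D^b(kQ)}(\lambda L,M[i])=\operatorname{Ext}^i_Q(L,M).$$
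As $N-2\ge1$, the remaining degrees follow from (F1). ∎

Let
$$\mathcal F=\{X\in\mathcal T^{\le0}:\operatorname{Hom}(X,\mathcal T^{\le1-N})=0\}$$
be the Amiot–Guo fundamental domain. For the rest of this section, **$P$ is a basic silting object such that $\mathcal H_P$ lies in the interval**. Then $P\in\mathcal F$. Indeed, the coaisles in $\mathcal T$ and in $\mathcal D$ coincide by (F3), so (1) gives $\mathcal T^{\le2-N}\subset\mathcal T_P^{\le0}\subset\mathcal T^{\le0}$. Moreover $P\in\mathcal T_P^{\le0}$ and $\operatorname{Hom}(P,\mathcal T_P^{\le-1})=0$.

**Lemma 4.** *The object $\lambda P$ is silting in $D^b(kQ)$, and $\rho$ maps the simples of $\mathcal H_{\lambda P}$ bijectively to those of $\mathcal H_P$. Hence every simple of $\mathcal H_P$ has the form $M[a]$ with $M\in\operatorname{mod}kQ$ and $0\le a\le N-2$.*

*Proof.* For $i\ge0$, the object $(P\otimes^{\mathbf L}_\Gamma J)[i+1]$ lies in $\mathcal T^{\le1-N}$, so it receives no nonzero map from $P$. By (4), the map
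$$\operatorname{Hom}^i(P,P)\to\operatorname{Hom}^i(P,\rho\lambda P)=\operatorname{Hom}^i(\lambda P,\lambda P)$$
is therefore surjective for all $i\ge0$. In particular $\operatorname{Hom}^{>0}(\lambda P,\lambda P)=0$. The thick subcategory generated by $\lambda P$ contains $\lambda\Gamma=kQ$, so $\lambda P$ is silting.

By adjunction, $\rho$ maps $\mathcal H_{\lambda P}$ into $\mathcal H_P$. Under (F3) it becomes restriction of scalars along the surjection $\operatorname{End}(P)\to\operatorname{End}(\lambda P)$. It therefore sends non-isomorphic simples to non-isomorphic simples. Both hearts have $n$ simples, so this is a bijection.

Since $kQ$ is hereditary, every indecomposable object of $D^b(kQ)$ is a shifted module. The bounds on $a$ follow from (1). ∎

**Lemma 5.** *Let $S=M[a]$ be a simple of $\mathcal H_P$.*

(a) *$S$ is spherical.*

(b) *Suppose $a\le N-3$, and let $R$ be another simple of $\mathcal H_P$ with $\operatorname{Hom}^1(R,S)\ne0$. Then $\operatorname{Hom}^\bullet(R,S)$ is concentrated in degree $1$.*

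*Proof.* (a) Let $\mathcal W$ be the Serre subcategory of $\mathcal H_P$ generated by those simples that lie in $\mathcal H_\Gamma[a]$. By (F3), $\mathcal W\simeq\operatorname{mod}B$ for a finite-dimensional algebra $B$, a quotient of $\operatorname{End}(P)$.

The category $\mathcal W$ is also an extension-closed subcategory of $\mathcal H_\Gamma[a]\simeq\operatorname{mod}kQ$. In both categories, short exact sequences are the triangles of $\mathcal D$ with all three terms in the category, and $\operatorname{Ext}^1$ is $\operatorname{Hom}^1_{\mathcal D}$. Since $kQ$ is hereditary, a monomorphism $Z'\to Z$ in $\mathcal W$ therefore induces a surjection $\operatorname{Ext}^1_{\mathcal W}(Z,-)\to\operatorname{Ext}^1_{\mathcal W}(Z',-)$. So subobjects of projectives of $\mathcal W$ are projective, and $B$ is hereditary.

The quiver of a finite-dimensional hereditary algebra has no oriented cycles. In particular $\operatorname{Ext}^1_Q(M,M)=0$. Since also $\operatorname{End}(M)=k$, Lemma 3 shows that $S$ is spherical.

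(b) Write $R=L[b]$. Then $\operatorname{Hom}^{1+a-b}_{\mathcal D}(L,M)\neq0$ and $1+a-b\le N-2$, so $b\in\{a,a+1\}$ by Lemma 3. It suffices to show that only one of the four spaces in Lemma 3 is nonzero.

*Case $b=a$.* Here $\operatorname{Ext}^1_Q(L,M)\ne0$. The quiver of $B$ has no 2-cycles, so $\operatorname{Ext}^1_Q(M,L)=0$. Both Hom spaces vanish by Schur's lemma.

*Case $b=a+1$.* Here there is a nonzero map $f:L\to M$, while
$$\operatorname{Hom}_Q(M,L)=\operatorname{Hom}^{-1}(S,R)=0,\qquad\operatorname{Ext}^1_Q(M,L)=\operatorname{Hom}(S,R)=0.$$
We finish with a version of the Happel–Ringel argument [HR, Lemma 4.1]. The cone of $f$ in $D^b(kQ)$ is $C=\operatorname{coker}f\oplus(\ker f)[1]$. The object $\rho C[a]$ is a non-split extension of the simple $R$ by the simple $S$ in $\mathcal H_P$, so it is indecomposable. Hence $f$ is injective or surjective. Accordingly, $\operatorname{Ext}^1_Q(L,M)$ is a quotient of $\operatorname{Ext}^1_Q(M,M)$ or of $\operatorname{Ext}^1_Q(L,L)$. Both vanish by (a). ∎

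For a heart $\mathcal H$ with spherical simples, let $\mathrm{Br}(\mathcal H)\subset\operatorname{Aut}\mathcal D$ be the group generated by their twists.

**Lemma 6.** *Let $(\mathcal H_j)$ be the line through $\mathcal H_P$ in direction $S=M[a]$.*

(a) *$\mathcal H_j$ lies in the interval if and only if $0\le a+j\le N-2$.*

(b) *If $\mathcal H_1$ lies in the interval, then $\mathrm{Br}(\mathcal H_1)=\mathrm{Br}(\mathcal H_0)$.*

*Proof.* (a) Substitute the formulas of Lemma 1 for $\mathcal H_j$ into (1). The conditions involving $U$ do not depend on $j$, and they hold for $j=0$. The remaining conditions are
$$\operatorname{Hom}^{<0}(\mathcal D^{\le2-N},S[j])=0=\operatorname{Hom}^{<0}(S[j],\mathcal D^{\ge0}).$$
They say that $S[j]=M[a+j]$ lies in $\mathcal D^{\ge2-N}\cap\mathcal D^{\le0}$.

(b) By (a), $a\le N-3$. By Lemmas 5(b) and 2(b), the simples of $\mathcal H_1$ are $S[1]$ and, for each other simple $R$ of $\mathcal H_0$, either $R$ or $\phi_S^{-1}R$. Now use the identities in (F2). ∎

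## 5. Proof of the theorem

**Lemma 7** ([Am], [G1]). *The functor $\pi$ is fully faithful on $\mathcal F$.*

*Proof.* Let $X,Y\in\mathcal F$. Every map from $X$ to an object $Z\in\mathcal D$ factors through $\tau^{\le0}Z$. Also $\operatorname{Hom}(\mathcal D^{\le1},Y)=0$, by (F1). So every map $X\to Y$ that factors through an object of $\mathcal D$ is zero, and $\pi$ is faithful.

A morphism $\pi X\to\pi Y$ has the form $\pi(f)\pi(s)^{-1}$, where $f:X'\to Y$, and $s:X'\to X$ has cone $Z\in\mathcal D$. Factor $X\to Z$ through $\tau^{\le0}Z$ and form a triangle $X''\to X\to\tau^{\le0}Z\to$. The map $X''\to X$ factors through $s$, so we may replace $X'$ by $X''$ and assume $Z\in\mathcal D^{\le0}$. Then $\operatorname{Hom}(Z[-1],Y)=0$, so $f=hs$ for some $h:X\to Y$. The given morphism is $\pi(h)$. ∎

**Step 1: every $\mathcal H\in I$ has the form $\mathcal H_P$ and satisfies $\mathrm{Br}(\mathcal H)=\mathrm{Br}$.**

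This is true for $\mathcal H_\Gamma$. Suppose it is true for $\mathcal H\in I$. By Lemma 1(b), every neighbour of $\mathcal H$ comes from a silting object. If the neighbour lies in the interval, it has the same twist group, by Lemma 6(b) applied at the source of the connecting edge. The claim follows because $I$ is connected.

**Step 2: $E=\mathrm{Br}\cdot I$, and $\bar p$ is a graph morphism that is onto on vertices and edges.**

The group $\mathrm{Br}$ acts on the exchange graph. By Lemma 2(a), each generator moves $\mathcal H_\Gamma$ along a line. Hence $\mathrm{Br}$ preserves the component $E$.

Consider the line through some $\mathcal H\in I$ in direction $S$. By Lemma 6(a), it meets the interval in $N-1$ consecutive hearts $\mathcal H_r,\dots,\mathcal H_s$. They include $\mathcal H$, so they lie in $I$. The twist $\phi_S^{-1}$ belongs to $\mathrm{Br}$ by Step 1, and it translates the line by $N-1$ steps by Lemma 2(a). So the whole line lies in $\mathrm{Br}\cdot I$. The set of vertices $\mathrm{Br}\cdot I$ is therefore closed under passing to neighbours, and is all of $E$.

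Since $\mathcal H_{s+1}=\phi_S^{-1}\mathcal H_r$, the map $\bar p$ is a graph morphism. Every edge of $E$ is a translate of an edge starting in $I$, so $\bar p$ is onto on vertices and edges.

**Step 3: $\alpha$ is a $\mathrm{Br}$-invariant graph morphism that is onto on vertices.**

Let $g$ be a word in the generators of $\mathrm{Br}$, acting on $\mathcal T$ by (F2). By Step 2, every heart in $E$ has the form $g\mathcal H_P=\mathcal H_{gP}$ for some such $g$ and some $P\in\mathcal F$. The twist triangles give
$$\pi(gX)\cong\pi X\qquad\text{for all }X\in\mathcal T.\tag{5}$$
Since $g$ descends to an autoequivalence of $\mathcal T/\mathcal D$, Lemma 7 shows that $\pi$ is fully faithful on $\operatorname{add}(gP)$. So $\pi$ preserves indecomposable summands and minimal approximations within $\operatorname{add}(gP)$. Being exact, it commutes with forward and backward mutation of $gP$.

Start from $\pi\Gamma$ and use Lemma 1(b). By induction, $\alpha$ sends each heart of $E$ to a cluster tilting object. It sends the forward or backward tilt at the simple belonging to a summand $X$ to the corresponding mutation at $\pi X$. Thus $\alpha$ is a graph morphism, and by (5) it is $\mathrm{Br}$-invariant on vertices and on edges. Its image is closed under mutation in both directions, so it is onto by (F6).

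**Step 4: conclusion.**

Consider the composite
$$\bar I\xrightarrow{\ \bar p\ }E/\mathrm{Br}\xrightarrow{\ \tilde\alpha\ }\mathrm{CEG}_{N-1}(Q),\qquad\mathcal H_P\mapsto\pi P,$$
where $\tilde\alpha$ is induced by $\alpha$. It is onto on vertices by Steps 2 and 3. It is injective on vertices by Lemma 7, because $P\in\mathcal F$.

Exactly one edge of $\bar I$ leaves $\mathcal H_P$ for each of its $n$ simples, and these edges map to the $n$ forward mutations of $\pi P$. Hence $\tilde\alpha\bar p$ is an isomorphism of oriented graphs. Since $\bar p$ is onto on vertices and edges, both $\bar p$ and $\tilde\alpha$ are isomorphisms. ∎

## 6. The other two main results of King and Qiu

This section is not needed for the theorem. The first corollary says that every reachable heart is *induced* along one of the functors $g\rho$, which are Lagrangian immersions in the terminology of [KQ].

**Corollary 8** (cf. [KQ, Corollary 8.4]). *Let $\mathcal H\in E$. Its simples are spherical and their twists generate $\mathrm{Br}$. They are the images under $g\rho$, for some $g\in\mathrm{Br}$, of the simples of a heart of $D^b(kQ)$ reachable from $\operatorname{mod}kQ$ by simple tilts.*

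*Proof.* By Step 2 we may assume $\mathcal H=\mathcal H_P\in I$. In view of Lemmas 4 and 5 and Step 1, it only remains to show that $\mathcal H_{\lambda P}$ is reachable.

The algebra $\operatorname{End}(\lambda P)$ is a quotient of $\operatorname{End}(P)$ with the same number of simples. So $\lambda$ sends the $n$ summands of $P$ to pairwise non-isomorphic indecomposables. Let $\mathcal H_P\to\mathcal H_{P_1}$ be an edge of $I$, given by tilting at $M[a]$. Then $\lambda P$ and $\lambda P_1$ share the summand $\lambda U$, and their simples at the remaining summands are $M[a]$ and $M[a+1]$. By Lemma 1(a) for $D^b(kQ)$, the heart $\mathcal H_{\lambda P_1}$ is the forward tilt of $\mathcal H_{\lambda P}$ at the rigid simple $M[a]$. The claim follows, since $I$ is connected and $\mathcal H_{\lambda\Gamma}=\operatorname{mod}kQ$. ∎

Now let $\mathcal H_P\in E$. Let $X$ and $V$ be distinct indecomposable summands of $P$, with simples $S$ and $R$ respectively. Consider the mutation triangles
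$$X_c\to U_c\to X_{c+1}\to X_c[1],\qquad X_0=X,$$
of §3. By Step 3, $\pi$ sends them to the exchange triangles in $\mathcal C$. Let $r_c$ be the multiplicity of $V$ in $U_c$. For $0\le c\le N-2$, this is by definition the number of arrows $\pi X\to\pi V$ of colour $c$ in the coloured quiver of $\pi P$ [BT, §2].

**Corollary 9.** *For $0\le c\le N-2$ we have $r_c=\dim\operatorname{Hom}^{c+1}(R,S)$.*

The spaces $\operatorname{Hom}^i(R,S)$ vanish outside $1\le i\le N-1$ by (F1), and all simples are spherical. So the Ext quiver of $\mathcal H_P$ is the coloured quiver with colours raised by one and a loop of degree $N$ added at each vertex. This is [KQ, Theorem 8.10], with the usual reversal of direction between maps of projectives and extensions of simples.

*Proof.* For $c\ge0$ we have $X_c\in\mathcal T_P^{\le0}$. Hence $\operatorname{Hom}(X_{c+1},R)\to\operatorname{Hom}(U_c,R)$ is injective.

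We claim that the restriction $\operatorname{Hom}(U_c,R)\to\operatorname{Hom}(X_c,R)$ is zero. For $c=0$ its target is zero. For $c>0$, the composite $U_{c-1}\to X_c\to U_c$ is a radical morphism of $\operatorname{add}P$, because $X_c$ is indecomposable and not in $\operatorname{add}U$. So every map from $U_c$ to the simple $R$ kills this composite, and the claim follows from the injectivity just noted.

The space $\operatorname{Hom}^\bullet(U_c,R)$ is $k^{r_c}$, in degree $0$. The long exact sequences therefore give
$$\operatorname{Hom}(X_{c+1},R)\cong k^{r_c},\qquad\operatorname{Hom}^{t+1}(X_{c+1},R)\cong\operatorname{Hom}^t(X_c,R)\quad(t\ge0).$$
Hence $r_c=\dim\operatorname{Hom}^{N-2-c}(X_{N-1},R)$.

By Lemma 1(b), (F1) and Lemma 2(a), the twist triangle of $X_{N-1}$ is $S[-1]\to X_{N-1}\to X\to S$. Since $\operatorname{Hom}^\bullet(X,R)=0$, we obtain
$$r_c=\dim\operatorname{Hom}^{N-1-c}(S,R)=\dim\operatorname{Hom}^{c+1}(R,S).\qquad∎$$
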